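\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newcommand{\port}{\!:\!}
\newcommand{\ov}{\overline}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vac}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rk}{Remark}

\begin{document}

\title{Quantum Causal Graph Dynamics without Vertex Preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a unitary operator act upon quantum superpositions of bounded-degree graphs, and let it propagate information at a bounded speed along the graph. Arrighi and Martiel decomposed such operators into layers of commuting local gates, under the hypothesis that no vertex is created or destroyed, and asked whether this hypothesis can be relaxed. We remove it. The reason is a rigidity theorem: a causal unitary operator neither merges nor splits connected components, and it can create or destroy only isolated vertices, each independently of the others. It follows that a unitary operator is causal if and only if it is implemented, over marked graphs, by three layers of commuting local gates. No symmetry is assumed, the alphabet may be infinite, and the empty graph need not be stable. We also show that causality at radius zero suffices when the alphabet is finite, and that evolutions which keep the same ports occupied decompose into local gates without any marks.
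\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{center}
{\em From causality to local gates.}
\end{center}

Causality constrains a global evolution, but does not say how to carry it out. For unitary evolutions of fixed quantum systems, it is nevertheless enough to guarantee an implementation by local gates. This was understood first for two parties \cite{Beckman} and for one-dimensional Quantum Cellular Automata \cite{SW}. Arrighi, Nesme and Werner then proved it over any fixed graph \cite{ANW}. Arrighi, Martiel and Perdrix adapted their argument to classical reversible dynamics in which the graph itself evolves \cite{AMP}.

Arrighi and Martiel \cite{AM} brought the two settings together, by letting the unitary operator $U$ act upon superpositions of graphs. Their structure theorem states that if $U$ is causal and {\em vertex preserving}, then $U=(\prod\mu_u)(\prod K_u)$, where the $K_u$ are commuting local gates and the $\mu_u$ toggle auxiliary marks.

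\begin{center}
{\em The question of vertex creation.}
\end{center}

Whether vertex preservation can be relaxed is the first open problem of \cite{AM}. Later work has dealt with it by changing the model. One may give vertex names an algebraic structure, so that a vertex can split into two halves and merge back \cite{ADE}. Arrighi, Durbec and Wilson built a quantum theory upon such names, and obtained a block decomposition for very general notions of neighbourhood \cite{ADW}. Their theorem still has a conservation law among its hypotheses, namely that $U$ preserves the algebra generated by the names. Alternatively one may impose a symmetry. Classically, invariance under renamings forbids vertex creation (see the discussion in \cite{ACD}), and shift-invariant invertible dynamics over finite alphabets preserve the size of all but finitely many graphs \cite{AMP}.

Here we stay with the state space of \cite{AM}, and assume neither a conservation law nor a symmetry. A priori, $U$ may then fill the empty graph with entangled vertices and edges. Since the alphabet may be infinite, it may also try to delete part of the graph and store its description in a label.

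\begin{center}
{\em Results and method.}
\end{center}

We prove that none of this can happen (Theorem~\ref{th:rigid}). Every causal unitary operator is a vertex-preserving one, followed by one-vertex gates $W_u$ which act only when $u$ is absent or isolated. From this we get an unconditional structure theorem, together with its converse (Theorem~\ref{th:structure}): $U$ is causal if and only if
$$U\ket{\psi}=\Big(\prod W_u\Big)\Big(\prod\mu_u\Big)\Big(\prod K_u\Big)\ket{\psi}.$$
Our notion of causality is implied by that of \cite{AM}, and our gates are local in a stronger sense than theirs. We also lower the radius at which causality has to be checked from one to zero, a case that the argument of \cite{AM} explicitly does not reach.

The formula for $K_u$ and the marks are taken from \cite{ANW,AMP,AM}. The new part is rigidity. Over an infinite alphabet there are no dimensions to count, so we count ports instead. Joining several regular graphs of large girth consumes ports, and these must come from spare vertices. We design a local operation that uses up all the ports available. Its image under $U$ is then left with no means of reaching any other vertex.

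\begin{center}
{\em Plan.}
\end{center}

Sec.~\ref{sec:defs} sets up the state space. Secs.~\ref{sec:loc} and \ref{sec:caus} deal with locality and causality. Sec.~\ref{sec:rigid} proves the rigidity theorem, and Sec.~\ref{sec:rep} the structure theorem and its corollaries. Sec.~\ref{sec:concl} lists what remains open. The only outside result used is the existence of regular graphs of large girth \cite{ES}.

\section{Mathematical preliminaries}\label{sec:defs}

Throughout, $V=\{1,2,\ldots\}$ is the set of names, $\pi$ is a finite set of ports with $d=|\pi|\geq 2$, and $\Sigma$ is a finite or countable alphabet. All operators are bounded.

\begin{Def}[Graphs \cite{AM}]
A {\em graph} $G$ consists of a finite set $V(G)\subset V$, a set of pairwise disjoint edges $\{u\port a,v\port b\}\subset V(G)\times\pi$, and a partial labelling of $V(G)$ by $\Sigma$. The graphs form an orthonormal basis of the Hilbert space $\cH$. An operator $U$ is {\em vertex preserving} if $\bra{H}U\ket{G}\neq0$ implies $V(H)=V(G)$.
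\end{Def}

A name is {\em present} or {\em absent} according to whether it lies in $V(G)$. An edge is {\em proper} if it joins two distinct vertices. A name is {\em lone} if it is absent or has no proper edge. We write $\vac$ for the empty graph and $\sqcup$ for disjoint union, and we say that $H$ {\em occurs} in $\ket{\psi}$ if $\braket{H}{\psi}\neq0$. The ball $B^r_G(Z)$ consists of $Z$ and of the vertices at distance at most $r$ from $Z$ in $G$. Thus $|B^r_G(v)|\leq(d+1)^r$.

We use four families of diagonal projectors. $P_v$ selects the graphs in which $v$ is present, and $P_e$ those which contain the edge $e$. For $S\subset V$, $Q_S$ projects onto the span $\cH_S$ of the graphs with $V(G)\subset S$, and $\Pi_S$ selects the graphs with no edge leaving $S$. Disjoint union identifies the range of $\Pi_S$ with $\cH_S\otimes\cH_{V\setminus S}$.

\begin{Def}[Stars and moves]
The {\em star} of $z$ in $G$ records whether $z$ is present, its label if any, and the edges at $z$. Two graphs {\em agree} on a set if their stars there are equal. A {\em pattern} on a finite set $Z$ is the family of stars on $Z$ of some graph.

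Let $g,h$ be patterns on $Z$ with the same edges leaving $Z$. The {\em move} $T_{h,g}$ replaces $g$ by $h$ in every graph which has the pattern $g$ on $Z$, and sends all other graphs to $0$. It is {\em connected} if the edges within $Z$ of $g$, or those of $h$, connect $Z$.
\end{Def}

Notice that $T_{h,g}^\dagger=T_{g,h}$, and that moves on one vertex are connected.

\begin{Def}[Elementary operators]
For a proper edge $e$, let $c_e$ add $e$ to every graph in which the two ends of $e$ are present and its two ports are free, and send all other graphs to $0$. The {\em elementary} operators are the one-vertex moves, the $c_e$ and the $c_e^\dagger$. Their {\em support} is the vertex, or the two vertices, involved.
\end{Def}

\begin{Rk}\label{rk:gen}
A move on $Z$ is a product of at most $(d+1)|Z|$ elementary operators supported in $Z$: remove the proper edges of $g$ within $Z$, apply one move at each vertex, and add those of $h$. Hence, on the range of $\Pi_S$, products of elementary operators supported in $S$ and their strong limits include all the $\ket{H}\bra{G}\otimes I$ with $\ket{G},\ket{H}\in\cH_S$.
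\end{Rk}

\section{Locality}\label{sec:loc}

For $D\subset V$, the {\em border} of $D$ in $G$ is the set of the neighbours of $D$ outside $D$. Let $G_D$ be the subgraph induced by $D$ and its border, with the labels of the border erased. Let $\ov{G}_D$ be the subgraph induced by $V\setminus D$.

\begin{Def}[Localization \cite{AM}]
$A$ is {\em $n$-localized upon $v$} if for all $G,H$, with $D=B^n_G(v)\cup B^n_H(v)$,
\begin{equation}\label{eq:loc}
\bra{H}A\ket{G}=\bra{H_D}A\ket{G_D}\braket{\ov{H}_D}{\ov{G}_D}.
\end{equation}
\end{Def}

These operators form a weakly closed subspace, which is stable under adjoints.

\begin{Lem}\label{lem:loc}
Let $A$ be $n$-localized upon $v$.
\begin{itemize}
\item[(a)] If $\bra{H}A\ket{G}\neq0$, then $D$ has the same border in $G$ and in $H$, and the two graphs agree outside the union $D^+$ of $D$ and this border. If moreover $v$ is absent from $G$, then $D^+=B^{n+1}_H(v)$ and $V(G)\subset V(H)$.
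\item[(b)] If $v\in S$, then $\Pi_SA\Pi_S=A_S\otimes I$, where $A_S$ is the compression of $A$ to $\cH_S$.
\item[(c)] If $v\in S$ and $A$ is also localized upon some $w\notin S$, then $\Pi_SA\Pi_S=\bra{\vac}A\ket{\vac}\,\Pi_S$.
\end{itemize}
\end{Lem}
\pf (a) Apply (\ref{eq:loc}) again, to the pair $G_D,H_D$. The set $D$ is unchanged, and the last factor now compares the two borders, so these are equal. The rest follows from $\ov{G}_D=\ov{H}_D$. (b) If no edge of $G$ or $H$ leaves $S$, then $D$ and its borders lie in $S$, so the parts of $G$ and $H$ outside $S$ enter (\ref{eq:loc}) only through their inner product. (c) By (b), the operator has both the forms $A_S\otimes I$ and $I\otimes A_{V\setminus S}$. \fin

Localization is a weak requirement, because $D$ depends upon $H$. An operator may reach a vertex that is arbitrarily far away in $G$, provided that it brings this vertex close to $v$ in $H$. Our gates will satisfy a stronger condition.

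\begin{Def}[Confinement]
$A$ is {\em $r$-confined upon} a finite set $Z$ if the following hold for every $G$, with $B=B^r_G(Z)$.
\begin{itemize}
\item[(i)] Every $H$ occurring in $A\ket{G}$ agrees with $G$ outside $B$.
\item[(ii)] If $H$ agrees with $G$ outside $B$, and $G'$ agrees with $G$ on $B$, then $\bra{H'}A\ket{G'}=\bra{H}A\ket{G}$, where $H'$ agrees with $H$ on $B$ and with $G'$ elsewhere.
\end{itemize}
\end{Def}

In words, $A$ reads and rewrites only the stars within distance $r$ of $Z$ in its input. These operators form a weakly closed subspace, which grows with $r$ and with $Z$.

\begin{Lem}\label{lem:conf}
Let $A$ be $r$-confined upon $Z$.
\begin{itemize}
\item[(a)] If $A'$ is $r'$-confined upon $Z'$, then $A'A$ is $(r+r')$-confined upon $Z\cup Z'$.
\item[(b)] If $r=0$, then $A$ is a weak limit of linear combinations of moves on $Z$.
\item[(c)] If $A\ket{G}=0$ unless $Z\subset B^s_G(v)$, then $A$ is $(r+s)$-confined upon $v$.
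\item[(d)] If $Z=\{v\}$, then $A$ is $r$-localized upon $v$.
\end{itemize}
\end{Lem}
\pf (a) Let $H$ occur in $A\ket{G}$. After its last visit to $B^r_G(Z)$, a path of $H$ uses only edges of $G$. Hence $B^{r'}_H(Z')\subset B^{r+r'}_G(Z\cup Z')$, and both factors read and rewrite only stars in the latter ball.

(b) Finite sums $E$ of the projectors $T_{g,g}$ tend strongly to $I$, and $EAE$ is a linear combination of moves.

(c) The stars on $B^{r+s}_G(v)$ determine whether $Z\subset B^s_G(v)$, and in that case $B^r_G(Z)\subset B^{r+s}_G(v)$.

(d) We have $B\subset D$, and $G_D$ agrees with $G$ on $B$. Moreover $H$ agrees with $G$ outside $B$ if and only if $H_D$ agrees with $G_D$ outside $B$ and $\ov{H}_D=\ov{G}_D$. If this fails, both sides of (\ref{eq:loc}) vanish by (i). If it holds, they are equal by (ii). \fin

In particular, if $T$ is a connected move on $Z$ and $v\in Z$, then $T$ or $T^\dagger$ is $(|Z|-1)$-confined upon $v$. Both are therefore localized upon $v$.

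\section{Causality}\label{sec:caus}

Given a unitary operator $U$ over $\cH$, we write
$$\alpha(A)=U^\dagger AU,\quad \ket{\Omega}=U\ket{\vac},\quad \omega(A)=\bra{\Omega}A\ket{\Omega}.$$

\begin{Def}[Causality]\label{def:caus}
$U$ is {\em causal} if for every $k$ there is an $n$ such that, for every connected move $T$ on at most $k$ vertices, $\alpha(T)$ is $n$-localized upon each of these vertices.

$U$ is {\em $0$-causal} if there is an $n$ such that, for every elementary $A$, $\alpha(A)$ is $n$-localized upon each vertex of the support of $A$.
\end{Def}

Causal operators are $0$-causal, since $c_e$ is a sum of connected moves on two vertices. Elementary operators alter only one vertex and the edges at it, whence the name.

{\em Comment}. In \cite{AM} causality is defined through a partial trace. It is shown there to entail that $\alpha(A)$ is $n$-localized upon $v$ for {\em every} $A$ that is $m$-localized upon $v$, with $n$ depending on $m$. Operators that are causal in the sense of \cite{AM} are thus causal in ours.

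The weakening is needed to cover basic examples. Let $U$ multiply each graph by $-1$ for every edge whose two ends are labelled $1$. Let $A$ replace two given edges $vv'$ and $ww'$ by $vw$ and $v'w'$, on the same ports. One checks that $A$ is $1$-localized upon $v$. If $G$ consists of just these two edges, then $w'$ is a border vertex at every radius $n\geq1$, and yet the sign of $\alpha(A)\ket{G}$ depends upon its label when $w$ is labelled $1$ and $v'$ is not. So $\alpha(A)$ is not localized upon $v$. This $U$ is causal in our sense, by Theorem~\ref{th:structure}.

\begin{Lem}\label{lem:basic}
Let $U$ be $0$-causal with radius $n$, and let $\eps_x=\omega(P_x)$.
\begin{itemize}
\item[(a)] $\eps_x\to0$ as $x\to\infty$. If $\ket{\phi}$ is a unit vector in which $x$ is absent, then $\|P_xU\ket{\phi}\|^2=\eps_x$.
\item[(b)] If the ends of a proper edge $e$ are at distance more than $n+1$ in $G$, then $\|P_eU\ket{G}\|^2=\omega(P_e)$.
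\item[(c)] If $\omega(P_e)=0$ for all proper edges $e$, then $U$ maps the range of every $\Pi_S$ into itself.
\end{itemize}
\end{Lem}
\pf (a) Graphs are finite, so $P_x\to0$ strongly. As $I-P_x$ is a one-vertex move, Lemma~\ref{lem:loc}(b) applies to $\alpha(P_x)$ with $S=\{x\}$.

(b) Let $v,w$ be the ends of $e$. The projector $P_e$ is a sum of moves on $v$, and also a sum of moves on $w$, so $\alpha(P_e)$ is localized upon both. By (\ref{eq:loc}) we may replace $G$ by $G_D$, with $D=B^n_G(v)$. Since $w$ is absent from $G_D$, Lemma~\ref{lem:loc}(c) applies.

(c) Lemma~\ref{lem:loc}(c) gives $P_eU\Pi_S=0$ for every $e$ leaving $S$. \fin

The next definition isolates what the later proofs need. It will turn out to be equivalent to causality.

\begin{Def}[Regularity]
A $0$-causal unitary operator is {\em regular} if
\begin{itemize}
\item[(R1)] $\omega(P_e)=0$ for every proper edge $e$;
\item[(R2)] $\alpha(A)$ commutes with $P_z$ whenever $A$ is elementary and $z$ is outside its support.
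\end{itemize}
\end{Def}

\section{Rigidity}\label{sec:rigid}

We first show that causal operators are regular, and then that regular operators are essentially vertex preserving.

A {\em plug} is a connected graph with no free port. Its girth is the length of its shortest cycle, counting loops and double edges. For every $d\geq2$ there are finite $d$-regular graphs of arbitrarily large girth \cite{ES}, hence there are plugs of arbitrarily large girth. For a finite set $Y$ let
$$\kappa(Y)=\lfloor(d-2)|Y|/2\rfloor+1.$$
The following lemma says that, with only the spare names $Y$ at its disposal, a localized operator cannot connect more than $\kappa(Y)$ plugs.

\begin{Lem}[Capacity]\label{lem:cap}
Let $Y$ be finite, $x\in Y$, and $V(G_0)\subset Y\setminus\{x\}$. Let $C_1,C_2,\ldots$ be plugs of girth greater than $\ell=(d+1)^{n+1}$, whose vertex sets partition $V\setminus Y$. Let $(A_t)$ be countably many operators, $n$-localized upon $x$, with $\sum_tA_t^\dagger A_t\leq I$.

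At {\em stage} $M$, let $G=G_0\sqcup C_1\sqcup\cdots\sqcup C_M$, give each graph $H$ the {\em weight} $\sum_t|\bra{H}A_t\ket{G}|^2$, and call $H$ {\em fresh} if it has a vertex outside $Y\cup V(G)$. Then:
\begin{itemize}
\item[(a)] If $H$ has positive weight and is not fresh, all but at most $\kappa(Y)$ of $C_1,\ldots,C_M$ are connected components of $H$.
\item[(b)] The total weight of the fresh graphs tends to $0$ as $M\to\infty$.
\end{itemize}
\end{Lem}
\pf (a) Let $\Delta=B^{n+1}_H(x)$, so that $|\Delta|\leq\ell$. By Lemma~\ref{lem:loc}(a), $G$ and $H$ agree outside $\Delta$. So they have the same edges leaving $\Delta$, and the plugs of $G$ which miss $\Delta$ are components of $H$.

Suppose that $c\geq1$ plugs meet $\Delta$. Put $N=|\Delta\setminus Y|$ and $y=|\Delta\cap Y|$. As $H$ is not fresh, $\Delta\setminus Y$ lies within the plugs of $G$. By the girth condition, it induces there a forest with at least $c$ trees. All its vertices have degree $d$, so at least $dN-2(N-c)$ edges of $G$ leave $\Delta$. In $H$ the set $\Delta$ is connected, so at most $d(N+y)-2(N+y-1)$ edges leave it. Comparing gives $2c\leq(d-2)y+2$, that is $c\leq\kappa(Y)$.

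(b) For a finite set of indices $F$, let $G^F$ be the union of $G_0$ and of the $C_i$, $i\in F$. Call {\em outcome} a triple $(t,F_1,H_1)$ such that $H_1$ occurs in $A_t\ket{G^{F_1}}$ and every $C_i$ with $i\in F_1$ meets $B^{n+1}_{H_1}(x)$. Its weight is $|\bra{H_1}A_t\ket{G^{F_1}}|^2$. Let $F_2$ be the set of those $j\notin F_1$ for which $C_j$ meets $V(H_1)$. These plugs also meet the ball, by Lemma~\ref{lem:loc}(a). Hence $|F_1|+|F_2|\leq\ell$.

Say that the outcome {\em fits} $F$ if $F_1\subset F$ and $F_2\cap F=\emptyset$. If $H$ occurs in $A_t\ket{G^F}$, removing from it the plugs of $G^F$ which miss $B^{n+1}_H(x)$ yields an outcome that fits $F$. By Lemma~\ref{lem:loc}(b), this is a weight-preserving bijection between the pairs $(t,H)$ and the outcomes that fit $F$. So for every $F$, these outcomes have total weight at most $1$.

Now draw $F$ uniformly among the subsets of $\{1,\ldots,M\}$. An outcome with $F_1\subset\{1,\ldots,M\}$ fits $F$ with probability at least $2^{-\ell}$. Letting $M\to\infty$, we see that the total weight of {\em all} outcomes is at most $2^\ell$. The fresh graphs of stage $M$ come from outcomes with $F_2\neq\emptyset$ and $\min F_2>M$. Their weight is thus bounded by the tail of a convergent series. \fin

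We now build moves which use up this capacity.

\begin{Def}[Probes]
Let $Y_0$ be finite and nonempty, $x\notin Y_0$, $Y=Y_0\cup\{x\}$ and $\kappa=\kappa(Y)$. Fix distinct {\em targets} $y_1,\ldots,y_\kappa\notin Y$, a port $a$, and a path $\tau$ with vertex set $Y$. This path has $(d-2)|Y|+2\geq2\kappa$ free ports. Transform a graph in the range of $(I-P_x)\Pi_{Y_0}$ as follows.
\begin{itemize}
\item Replace its part on $Y$ by $\tau$, and create those targets which are absent.
\item Remove the edges at the ports $y_i\port a$.
\item Join each port $y_i\port a$, and each other port just freed, to its own port of $\tau$, following some fixed rule.
\end{itemize}
This is a move on the set $Z$ formed by $Y$, the targets and the other ends of the removed edges. We call these moves {\em probes}, and write $\cT$ for their set.
\end{Def}

A probe $T_{h,g}$ is connected through the edges of $h$, and $|Z|\leq|Y|+2\kappa$. If $U$ is causal, the $\alpha(T)$ are therefore $n$-localized upon $x$, with an $n$ that depends only upon $|Y|$. We always take plugs of girth greater than $(d+1)^{n+1}$ for this $n$. The set $Z$ is determined by the stars of the targets, so distinct probes have disjoint domains, and
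\begin{equation}\label{eq:sum}
\sum_{T\in\cT}T^\dagger T=(I-P_x)\Pi_{Y_0}.
\end{equation}
Next, let $S$ meet $Z$, with $x\notin S$. The projector $TT^\dagger$ is a connected move on $Z$, so Lemma~\ref{lem:loc}(c) gives $\|\Pi_S\alpha(TT^\dagger)\|^2=\omega(TT^\dagger)$. As $T=TT^\dagger T$, we get
\begin{equation}\label{eq:miss}
\|\Pi_S\alpha(T)\ket{\phi}\|^2\leq\omega(TT^\dagger)\,\|\alpha(T)\ket{\phi}\|^2 .
\end{equation}
Notice that $\omega(TT^\dagger)\leq\eps_x$.

\begin{Pro}\label{pro:R1}
A causal unitary operator satisfies {\em (R1)}.
\end{Pro}
\pf Otherwise there is a connected graph $K$, with two distinct vertices $v,w$, such that $p=\omega(E)>0$, where $E$ selects the graphs having $K$ as a component. Notice that $E$ is a connected move. Consider probes with $Y_0=V(K)$. Apply Lemma~\ref{lem:cap} to the family $(\alpha(T))_{T\in\cT}$, with $G_0=\vac$ and with $Y\setminus\{v\}$ in the role of $Y$. Choose the plugs so that $y_i\in C_i$ for $i\leq\kappa$, and $v\in C_{\kappa+1}$. Let $G$ be the graph of a stage $M>\kappa$.

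No edge of $G$ leaves $V(C_{\kappa+1})$, which contains $v$ but not $w$. Hence $\|EU\ket{G}\|^2=p$ by Lemma~\ref{lem:loc}(c). Since $E\leq\Pi_{Y_0}$, Eq.~(\ref{eq:sum}) and Lemma~\ref{lem:basic}(a) show that the total weight is at least $p-\eps_x$.

On the other hand $\kappa(Y\setminus\{v\})\leq\kappa$. So a graph of positive weight is either fresh, or has one of $C_1,\ldots,C_{\kappa+1}$ as a component. By (\ref{eq:miss}), the second kind weighs at most $(\kappa+1)\eps_x$. Letting $M\to\infty$ gives $p\leq(\kappa+2)\eps_x$. But $\kappa$ does not depend upon $x$, and $\eps_x\to0$. So $p=0$, a contradiction. \fin

\begin{Pro}\label{pro:R2}
A causal unitary operator satisfies {\em (R2)}.
\end{Pro}
\pf Let $A$ be elementary, and let $Y_0$ be a finite set containing its support. Let $V(G_0)\subset Y_0$, and let $G_1$ have a vertex $z\notin Y_0$. We show that $\bra{G_1}\alpha(A)\ket{G_0}=0$. Applied to $A$ and to $A^\dagger$, this yields (R2).

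Consider probes on $Y_0$, with $x$ and the targets outside $V(G_1)$. Apply Lemma~\ref{lem:cap} to $(\alpha(T))_{T\in\cT}$, $Y$ and $G_0$. Choose the plugs so that $y_i\in C_i$ for $i\leq\kappa$, and so that $C=C_1\sqcup\cdots\sqcup C_\kappa$ avoids $V(G_1)$. Put $\ket{\phi_0}=\ket{G_0\sqcup C}$ and $\ket{\phi_1}=\ket{G_1\sqcup C}$.

{\em The probes do not create $z$.} By Proposition~\ref{pro:R1} and Lemma~\ref{lem:basic}(c), $U$ maps the range of $\Pi_{Y_0}$ into itself. By (\ref{eq:sum}), the total weight is thus exactly $1-\eps_x$ at every stage. Moreover $\omega(TT^\dagger)=0$, because $\tau$ has a proper edge. By (\ref{eq:miss}), none of $C_1,\ldots,C_\kappa$ is a component of a graph of positive weight.

These $\kappa$ plugs exhaust the capacity. So at a stage $M\geq\kappa$, a graph of positive weight which is not fresh has all of $C_{\kappa+1},\ldots,C_M$ as components. By Lemma~\ref{lem:loc}(b), removing them gives a graph of the same weight at stage $\kappa$, which is not fresh either. Letting $M\to\infty$, the graphs of stage $\kappa$ which are not fresh must carry the entire weight $1-\eps_x$. In particular $z$ is absent from $\alpha(T)\ket{\phi_0}$, for every $T\in\cT$.

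{\em They do not destroy $z$, even when composed with $A^\dagger$.} The support of $A$ lies in $Y_0$. So if $T=T_{h,g}$, then $TA^\dagger$ is either $0$ or a move $T_{h,g'}$ on the same set, which is again connected. Hence $\alpha(TA^\dagger)$ is localized upon $x$. As $x$ is absent from $G_1\sqcup C$, Lemma~\ref{lem:loc}(a) shows that $z$ is present in every graph occurring in $\alpha(TA^\dagger)\ket{\phi_1}$.

{\em Conclusion.} The vectors $TA^\dagger U\ket{\phi_1}$ and $TU\ket{\phi_0}$ are therefore orthogonal. Summing over $\cT$ gives
$$\bra{\phi_1}U^\dagger A(I-P_x)U\ket{\phi_0}=0,$$
so that $|\bra{\phi_1}\alpha(A)\ket{\phi_0}|\leq\sqrt{\eps_x}$. By Lemma~\ref{lem:loc}(b), the left-hand side equals $|\bra{G_1}\alpha(A)\ket{G_0}|$, which does not depend upon $x$. Let $x\to\infty$. \fin

Over a finite alphabet, counting dimensions gives the same conclusion from a weaker hypothesis.

\begin{Pro}\label{pro:finite}
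Let $U$ be a $0$-causal unitary operator. If $\Sigma$ is finite, or if $U$ is vertex preserving, then $U$ is regular.
\end{Pro}
\pf If $U$ is vertex preserving, then $\ket{\Omega}$ is a multiple of $\ket{\vac}$ and $U$ commutes with every $P_z$, so the claim is clear. Suppose that $\Sigma$ is finite.

Write $\alpha(P_x)\ket{\vac}=\eps_x\ket{\vac}+\ket{\xi_x}$, so that $\|\xi_x\|^2\leq\eps_x$. By (\ref{eq:loc}), the graphs occurring in $\ket{\xi_x}$ contain $x$ and have at most $N=(d+1)^n$ vertices. For finite $F$, the observable $\sum_{x\in F}P_x$ has mean $m=\sum_{x\in F}\eps_x$ in the state $\ket{\Omega}$. Its variance is $\|\sum_{x\in F}\xi_x\|^2\leq Nm$, because each graph occurs in at most $N$ of the $\ket{\xi_x}$. If $m$ were unbounded, Chebyshev's inequality would give $\ket{\Omega}$ infinitely many vertices almost surely. Hence $\delta_F=\sum_{x\notin F}\eps_x$ tends to $0$ as $F$ increases to $V$. By Lemma~\ref{lem:basic}(a),
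\begin{equation}\label{eq:leak}
\|(I-Q_F)UQ_F\|^2\leq\delta_F .
\end{equation}

Let $e$ be a proper edge with ends $v,w\in F$. The space $\cH_F$ has finite dimension. By symmetry between the names in $F\setminus\{v\}$, a fraction at most $\eta=(d+1)^{n+1}/(|F|-1)$ of its basis graphs have $w\in B^{n+1}_G(v)$. This includes those containing $e$. In the Hilbert--Schmidt norm,
$$\|P_eUQ_F\|_2\leq\|P_eQ_F\|_2+\|(I-Q_F)UQ_F\|_2 .$$
Divide by $\sqrt{\dim\cH_F}$ and use Lemma~\ref{lem:basic}(b) to get $\sqrt{(1-\eta)\,\omega(P_e)}\leq\sqrt{\eta}+\sqrt{\delta_F}$. Letting $F$ increase proves (R1).

Now let $E=\Pi_SQ_F$. By Lemma~\ref{lem:basic}(c) and (\ref{eq:leak}), the square matrix $EUE$ has all its squared singular values at least $1-\delta_F$. So does its adjoint, whence $\|(I-\Pi_S)U^\dagger E\|^2\leq\delta_F$. Letting $F$ increase, we find that $U$ commutes with every $\Pi_S$.

Finally, let $A$ be elementary with $z$ outside its support. Then $A$ commutes with $\Pi_{\{z\}}$, and so does $\alpha(A)$. On the range of $\Pi_{\{z\}}$, $\alpha(A)$ acts trivially upon $z$, by Lemma~\ref{lem:loc}(b). On its orthogonal complement $z$ is always present. This proves (R2). \fin

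Regularity prevents $\alpha(A)$ from reaching into other components.

\begin{Lem}\label{lem:sector}
Let $U$ be regular, and let $A$ be elementary with support in $S$. Then $\alpha(A)$ commutes with $\Pi_S$, and acts on its range as $\alpha(A)_S\otimes I$.
\end{Lem}
\pf Put $X=\alpha(A)$. By (R2), $X$ preserves $\cH_S$, so $(X^\dagger X)_S=X_S^\dagger X_S$. If $A$ is a one-vertex move, so is $A^\dagger A$. Lemma~\ref{lem:loc}(b), applied to $X^\dagger X$ and to $X$, then gives
$$\Pi_SX^\dagger X\Pi_S=X_S^\dagger X_S\otimes I=\Pi_SX^\dagger\Pi_SX\Pi_S .$$
Hence $(I-\Pi_S)X\Pi_S=0$. The same holds for $X^\dagger$.

If $A$ is $c_e$ or $c_e^\dagger$, then $A^\dagger A$ is a product of sums of one-vertex moves in $S$. By the first case, $X^\dagger X$ again acts on the range of $\Pi_S$ as $(X^\dagger X)_S\otimes I$, and we conclude in the same way. \fin

\begin{Th}[Rigidity]\label{th:rigid}
Let $U$ be a causal, or merely regular, unitary operator. Then $U$ commutes with every $\Pi_S$, and
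$$U=\Big(\prod_{u\in V}W_u\Big)\,U_0,$$
where $U_0$ is a vertex-preserving unitary operator fixing $\ket{\vac}$. Each $W_u$ is a unitary operator which acts upon $u$ alone when $u$ is lone, and as the identity otherwise. The product converges strongly to a unitary operator $W$.
\end{Th}
\pf Causal operators are regular by Propositions~\ref{pro:R1} and \ref{pro:R2}.

{\em Components.} By Lemma~\ref{lem:basic}(c), $U\Pi_S\cH$ is a closed subspace of $\Pi_S\cH$. By Lemma~\ref{lem:sector}, it is stable under the elementary operators supported in $S$, and under those supported in $V\setminus S$. Together they act irreducibly upon $\Pi_S\cH$, by Remark~\ref{rk:gen}. So $U\Pi_S\cH=\Pi_S\cH$.

{\em The image of the empty graph.} By (R1), $\ket{\Omega}$ lies in the span of the graphs without proper edges. This span is the tensor product of the $\cH_{\{u\}}$, with reference vectors $\ket{\vac}$. Let $E_u$ be a move between lone stars at $u$. By Lemma~\ref{lem:sector}, $\alpha(E_u)$ preserves this span and acts upon its factor $\cH_{\{u\}}$ only. Hence $\omega(E_1\cdots E_k)=\omega(E_1)\cdots\omega(E_k)$. The pure state $\ket{\Omega}$ thus has no correlation between any factor and the others, and so for every $k$
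$$\ket{\Omega}=\ket{\omega_1}\otimes\cdots\otimes\ket{\omega_k}\otimes\ket{\Omega_k},$$
with unit vectors $\ket{\omega_u}\in\cH_{\{u\}}$. Choose the phases so that $\braket{\vac}{\Omega_k}\geq0$ for $k\geq1$. Then $\braket{\vac}{\Omega_k}\to1$, since $Q_{\{1,\ldots,k\}}\ket{\Omega}\to\ket{\Omega}$.

Let $W_u$ act on $\cH_{\{u\}}$ by any unitary operator taking $\ket{\vac}$ to $\ket{\omega_u}$. These gates commute. If $V(G)\subset\{1,\ldots,k\}$ and $l>k$, the inner product of $W_1\cdots W_k\ket{G}$ with $W_1\cdots W_l\ket{G}$ is
$$\prod_{k<u\leq l}\braket{\vac}{\omega_u}=\frac{\braket{\vac}{\Omega_k}}{\braket{\vac}{\Omega_l}},$$
which tends to $1$. So the product converges strongly, and so does the product of the adjoints. The limit $W$ is unitary, and $W\ket{\vac}=\ket{\Omega}$. Put $U_0=W^\dagger U$.

{\em Vertex preservation.} Let $S$ be finite and $u\notin S$. The projector $E=W(I-P_u)W^\dagger$ selects the lone state $\ket{\omega_u}$ at $u$. It is $0$-confined upon $u$, and $\omega(E)=1$. By Lemma~\ref{lem:loc}(b), $\alpha(E)$ has expectation $1$ in every state of $\cH_S$. As this holds for all $u\notin S$, we have $U\cH_S\subset W\cH_S$. Now $W\cH_S$ is the tensor product of $\cH_S$ with one fixed vector, so the elementary operators supported in $S$ act irreducibly upon it. They preserve $U\cH_S$, by (R2). Hence $U\cH_S=W\cH_S$. So $U_0$ commutes with $Q_S$ for every finite $S$, which means that it is vertex preserving. \fin

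\section{Representation theorem}\label{sec:rep}

We begin by upgrading localization to confinement. In this section $n$ is the radius of $0$-causality of $U$, and $L=2(d+1)^{n+1}$.

\begin{Pro}\label{pro:conf}
Let $U$ be regular, and let $A$ be $0$-confined upon $Z$. Then $\alpha(A)$ and $U_0^\dagger AU_0$ are $(d+1)|Z|L$-confined upon $Z$.
\end{Pro}
\pf First let $A$ be elementary, with support $Z\ni v$. Suppose that $\bra{H}\alpha(A)\ket{G}\neq0$, and take $D$ and $D^+$ as in Lemma~\ref{lem:loc}(a), so that $|D^+|\leq L$. Then $\bra{H_D}\alpha(A)\ket{G_D}\neq0$.

Let $S$ consist of $Z$ and of the components of $G_D$ which meet $Z$. No edge of $G_D$ leaves $S$. By Lemma~\ref{lem:sector}, no edge of $H_D$ leaves $S$ either. Both balls which make up $D$ therefore lie in $S$, and so does $D^+$. But $G_D$ has at most $L$ vertices, whence $D^+\subset B^L_G(Z)$.

So $H$ agrees with $G$ outside $B^L_G(Z)$. Moreover, changing both graphs in the same way outside this ball alters neither $D$, nor $G_D$, nor $H_D$, nor the equality $\ov{G}_D=\ov{H}_D$. It thus leaves the amplitude (\ref{eq:loc}) unchanged. Hence $\alpha(A)$ is $L$-confined upon $Z$.

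The claim for a general $A$ follows by Remark~\ref{rk:gen} and Lemma~\ref{lem:conf}(a,b). Finally $U_0^\dagger AU_0=\alpha(WAW^\dagger)$, and $WAW^\dagger$ is $0$-confined upon $Z$, because the $W_u$ with $u\notin Z$ commute with $A$. \fin

The gates act upon the marked graphs of \cite{AMP,AM}. We recall them, with the small change that unlabelled vertices carry marks too.

\begin{Def}[Marks]
A {\em marked graph} has ports in $\pi\times\{0,1\}$ and a mark in $\{0,1\}$ at each vertex. At each end of an edge, the bit of the port must equal the mark of the vertex at the other end. Marked graphs span $\cH'$, and $\cH\subset\cH'$ corresponds to all marks being $0$.

A port of $\pi$ is {\em doubled} at a vertex if both its copies are occupied there. The gate $\mu_u$ toggles the mark of $u$ and the bits at the far ends of its edges. It does nothing if $u$ is absent, or if one of these far ends is a doubled port.
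\end{Def}

The $\mu_u$ do not change which ports are doubled. They are therefore commuting involutions, and $\mu_u$ is $1$-confined upon $u$. The definitions of Sec.~\ref{sec:loc} and Lemma~\ref{lem:conf} apply to $\cH'$ as they stand. We extend $W_u$ to $\cH'$ by the identity when $u$ is marked.

\begin{Def}[Layer]
A {\em layer} is a family $(g_u)_{u\in V}$ of commuting unitary operators over $\cH'$, such that $g_u$ and $g_u^\dagger$ are $r$-confined upon $u$ for some common $r$, and $g_1\cdots g_k$ converges strongly to a unitary operator $g=\prod g_u$.
\end{Def}

Since gates may move vertices around, it is not obvious that a layer has a bounded light cone.

\begin{Lem}\label{lem:layer}
Let $(g_u)$ be a layer. For every $\rho$ there is a $\rho'$ such that, whenever $A$ is $\rho$-confined upon a vertex $v$, $g^\dagger Ag$ is $\rho'$-confined upon $v$.
\end{Lem}
\pf For finite $F$ put $g_F=\prod_{y\in F}g_y$. Let $s=r+\rho$ and $s'=s+2r(2d+1)^{s+r}$. We claim that if $\dist_H(u,v)\leq s$ for some $H$ occurring in some $g_F\ket{G}$, then $\dist_G(u,v)\leq s'$.

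Take a minimal $F$ for which there is such an $H$, and let $y\in F$. By commutation, $H$ occurs in $g_y\ket{H'}$ for some $H'$ occurring in $g_{F\setminus\{y\}}\ket{G}$. By minimality, $\dist_{H'}(u,v)>s$. So some vertex of a shortest path from $v$ to $u$ in $H$ has a different star in $H'$. It lies in $B^r_H(y)$, as $g_y^\dagger$ is confined. Hence $F\subset B^{s+r}_H(v)$, and $|F|\leq(2d+1)^{s+r}$. One gate shortens a distance by at most $2r$, because any path through the rewritten ball can be rerouted via its centre. The claim follows.

Now let $F_0=B^{s'}_G(v)$, $u\notin F_0$ and $u\notin F$. On every graph occurring in $g_F\ket{G}$, the operators $A$ and $g_u$ rewrite disjoint balls, so they commute there. Hence adding $u$ to $F$ does not change $g_F^\dagger Ag_F\ket{G}$. It follows that $g^\dagger Ag\ket{G}=g_{F_0}^\dagger Ag_{F_0}\ket{G}$. The set $F_0$ has bounded size and is determined by the stars on $B^{s'}_G(v)$. By Lemma~\ref{lem:conf}(a), we may take $\rho'=s'+\rho+2r(2d+1)^{s'}$. \fin

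\begin{Th}[Structure theorem]\label{th:structure}
For a unitary operator $U$ over $\cH$, the following are equivalent.
\begin{itemize}
\item[(i)] $U$ is causal.
\item[(ii)] $U$ is regular.
\item[(iii)] There are a layer $(W_u)$ of one-vertex gates as in Theorem~\ref{th:rigid}, and a layer $(K_u)$ of involutions, such that for all $\ket{\psi}\in\cH$
$$U\ket{\psi}=\Big(\prod_{u\in V}W_u\Big)\Big(\prod_{u\in V}\mu_u\Big)\Big(\prod_{u\in V}K_u\Big)\ket{\psi}.$$
\item[(iv)] $U$ is the restriction to $\cH$ of a finite product of layers.
\end{itemize}
In {\em (iii)}, $K_u$ can be taken $R$-confined, and hence $R$-localized, upon $u$, with $R=(d+1)(2d+1)L+n+1$.
\end{Th}
\pf Propositions~\ref{pro:R1} and \ref{pro:R2} give (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(iv) is trivial.

$[$(ii)$\Rightarrow$(iii)$]$. Write $U=WU_0$ as in Theorem~\ref{th:rigid}. A marked graph splits into a {\em live} part, namely the subgraph induced by its unmarked vertices, and a {\em frozen} part, which is the rest. At an unmarked vertex, frozen edges use only ports with bit $1$. So the live part can be replaced by any graph with the same vertices. As $U_0$ is vertex preserving, applying it to the live part defines a unitary operator $U'$ over $\cH'$. It equals $U_0$ on $\cH$, and fixes the fully marked graphs. Following \cite{ANW,AM}, let
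$$K_u=U'^\dagger\mu_uU'.$$
These are commuting involutions, and $K_u$ acts trivially when $u$ is absent. Their product is $U'^\dagger\mu U'$, with $\mu=\prod\mu_u$. Unmarked graphs have no doubled port, so for $\ket{\psi}\in\cH$ the state $\mu U_0\ket{\psi}$ is fully marked. Hence
$$W\mu\,U'^\dagger\mu U'\ket{\psi}=W\mu\,\mu U_0\ket{\psi}=U\ket{\psi}.$$

It remains to confine $K_u$. A move $T$ on $Z$ over $\cH'$ is the tensor product of a move on $Z$ of the live part, and of a replacement of the frozen data at $Z$. Conjugation by $U'$ affects only the first factor, and balls of the live part lie within balls of the marked graph. So by Proposition~\ref{pro:conf}, $U'^\dagger TU'$ is $(d+1)|Z|L$-confined upon $Z$. By Lemma~\ref{lem:conf}(b), the same holds for every operator that is $0$-confined upon $Z$.

Let $E_Z$ select the marked graphs $G$ with $B^1_G(u)=Z$, so that $|Z|\leq2d+1$. Then $\mu_uE_Z$ is $0$-confined upon $Z$, and
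$$K_u=\sum_ZU'^\dagger\mu_uE_ZU'.$$
For proper $e$ we have $U_0^\dagger P_eU_0=\alpha(P_e)$. By (R1) and Lemma~\ref{lem:basic}(b), $U'$ thus never creates an edge between vertices at distance more than $n+1$. So the term of index $Z$ vanishes on $\ket{G}$ unless $Z\subset B^{n+1}_G(u)$. By Lemma~\ref{lem:conf}(c), every term is $R$-confined upon $u$, and hence so is $K_u$.

$[$(iv)$\Rightarrow$(i)$]$. Let $T=T_{h,g}$ be a connected move on $Z$, with $|Z|\leq k$, and let $v\in Z$. Up to taking adjoints, $Z$ is connected in $g$. Seen as a move over $\cH'$, $T$ is then $k$-confined upon $v$. By Lemma~\ref{lem:layer}, its conjugate by the product of layers is confined upon $v$, with a radius that depends only upon $k$ and the layers. The restriction of this conjugate to $\cH$ is $\alpha(T)$, and Lemma~\ref{lem:conf}(d) concludes. \fin

The layer $(W_u)$ cannot be dropped: exchanging `vertex $1$ is absent' with `vertex $1$ is present, unlabelled and without edges' is causal. When $U$ is vertex preserving and fixes $\ket{\vac}$, we may take $W_u=I$, which gives back the formula of \cite{AM}.

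\begin{Cor}[Group property]
Products and inverses of causal unitary operators are causal.
\end{Cor}
\pf Condition (iv) is stable under both operations. \fin

\begin{Cor}[$0$-causal is causal]\label{cor:zero}
Let $U$ be a $0$-causal unitary operator. If $\Sigma$ is finite, or if $U$ is vertex preserving, then $U$ is causal.
\end{Cor}
\pf Combine Proposition~\ref{pro:finite} with Theorem~\ref{th:structure}. \fin

Our last corollary applies for instance to evolutions which leave the edges fixed, and to those which only re-pair the occupied ports. Its proof switches the evolution off one vertex at a time, in the spirit of the blending of Quantum Cellular Automata \cite{FH}.

\begin{Cor}[Removing the marks]\label{cor:nomarks}
Let $U=WU_0$ be causal, and suppose that $U_0$ never changes the set of occupied ports. Then
$$U=\Big(\prod_{u\in V}W_u\Big)\cdots\Lambda_3\Lambda_2\Lambda_1,$$
where $\Lambda_k$ is a unitary operator over $\cH$ itself, which is $(R+1)$-confined upon $k$ and trivial when $k$ is absent.
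\end{Cor}
\pf Let $J_k:\cH\to\cH'$ be the restriction of $\mu_k\cdots\mu_1$. Its range is spanned by the graphs without doubled ports whose marked vertices are exactly those of name at most $k$. By hypothesis $U'$ and $U'^\dagger$ preserve this range, so $U_k=J_k^\dagger U'J_k$ is unitary over $\cH$. Put
$$\Lambda_k=U_k^\dagger U_{k-1}=J_{k-1}^\dagger\,\mu_kK_k\,J_{k-1}.$$
The isometry $J_{k-1}$ only decorates each star with bits that are determined by names. So $\Lambda_k$ inherits the confinement of $\mu_kK_k$. Finally $\Lambda_k\cdots\Lambda_1=U_k^\dagger U_0$, and $U_k$ is the identity on $\cH_{\{1,\ldots,k\}}$. \fin

\section{Summary and future work}\label{sec:concl}

Over superpositions of finite, named, bounded-degree graphs, the causal unitary operators are exactly the restrictions of finite products of layers of local gates, and three layers suffice. Vertex preservation need not be assumed, since causality enforces it except on isolated vertices. In particular, no causal unitary operator of this model can make a connected space grow. A change of model, such as the name algebra of \cite{ADE,ADW}, is therefore necessary for that purpose, even if one gives up every symmetry.

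We leave three questions open.
\begin{itemize}
\item We have removed the marks only under the hypothesis of Corollary~\ref{cor:nomarks}, and the resulting gates need not commute. We do not know whether every causal unitary operator is a circuit over $\cH$ itself. The obstacle is that the live part may claim a port which a frozen edge already occupies.
\item Corollary~\ref{cor:zero} does not cover infinite alphabets without vertex preservation, because the probes are not elementary.
\item As in \cite{AM}, depth counts layers of commuting gates, which may overlap. On a fixed graph a colouring splits such a layer into boundedly many layers of disjoint gates \cite{ANW}. We do not know the right analogue when the graph to be coloured is in a superposition and is rewritten by the gates.
\end{itemize}

\end{document}
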